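\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\Var}{Var}

\title[Quadratic harnesses and time ordering]{Quadratic harnesses, time ordering,
and orthogonal martingale polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
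We rewrite the conditional variance of a quadratic harness as a $q$-commutation
relation between the slopes and intercepts of two adjacent chords of the trajectory.
This gives a short proof of the theorem of Bryc, Matysiak and Weso{\l}owski that
tri-diagonal solutions of the $q$-commutation equation generate orthogonal martingale
polynomials. The same identity yields their five-parameter representation and their
derivation of the equation. Their integrability criterion is reproved in a sharper form.
\end{abstract}

\maketitle

\section{Introduction}
Harnesses go back to Hammersley \cite{H}. On the half-line, where they were studied by
Mansuy and Yor \cite{MY}, they are the processes whose conditional mean given the past
and the future is obtained by linear interpolation. Bryc, Matysiak and Weso{\l}owski
\cite{BMW} called a harness quadratic if the corresponding second moment is a quadratic
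polynomial. They showed that such a process generically comes with five constants
$q,\eta,\theta,\sigma,\tau$, and that its martingale polynomials are governed by the
equation
\begin{equation}\label{qcom}
\x\y-q\y\x=\Id+\tau\x^2+\sigma\y^2+\theta\x+\eta\y .
\end{equation}
Their central result, \cite[Theorem 2.4]{BMW}, turns a tri-diagonal solution of
\eqref{qcom} into a family of orthogonal martingale polynomials. A large class of
quadratic harnesses was later constructed from Askey--Wilson polynomials \cite{BW10}.

Several parts of \cite{BMW} have been revisited. Szab{\l}owski \cite[Appendix]{S}
simplified the derivation of the scalar form of \eqref{qcom} for a process that is
already known to have orthogonal martingale polynomials. Bryc and Weso{\l}owski
\cite{BW15} recast \eqref{qcom} in an algebra of polynomial sequences, for processes
assumed to have polynomial conditional moments. Bryc, Weso{\l}owski and Zi\k{e}ba
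\cite{BWZ} extended the five-parameter representation through a theory of flows in near
algebras. Bryc \cite{B} improved the integrability criterion.

The purpose of this paper is to give a short proof of \cite[Theorem 2.4]{BMW}. We observe
that the process itself solves \eqref{qcom}, if the order of factors is read as order in
time. Write $\Delta_{s,t}$ and $\tD_{s,t}$ for the slope and the intercept of the chord
through $(s,X_s)$ and $(t,X_t)$. Then the five-parameter formula for the conditional
variance says that for $s<t<u$ the random variables
\[
\Delta_{s,t}\tD_{t,u}-q\tD_{s,t}\Delta_{t,u}
\quad\mbox{and}\quad
1+\tau\Delta_{s,t}\Delta_{t,u}+\sigma\tD_{s,t}\tD_{t,u}+\theta\Delta_{s,t}+\eta\tD_{s,t}
\]
have the same conditional mean given the trajectory outside $(s,u)$. On martingale
polynomials a slope acts as $\x$ and an intercept acts as $\y$, so two successive
conditionings produce \eqref{qcom} term by term.

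We keep from \cite{BMW} the induction on the degree, in which the quadratic condition is
multiplied by a polynomial two degrees lower. In \cite{BMW} the inductive step sets up two
linear equations, substitutes six explicit rational functions of $s,t,u$, and checks four
families of cancellations against scalar recurrences. Here there is one equation, and
neither the substitution nor the cancellations are needed. The same observation proves
\cite[Theorem 2.3]{BMW} and reduces the five-parameter representation
\cite[Theorem 2.2]{BMW} to counting dimensions. A separate short argument gives the
remaining main result, \cite[Theorem 2.5]{BMW}. No result from the papers cited above is
used in the proofs. We do not revisit the explicit solutions of \eqref{qcom} in
\cite[Section 4]{BMW}.

Section \ref{S:results} contains the definitions and the four theorems, numbered as in
\cite{BMW}. Section \ref{S:proofs} contains the proofs. A reader interested only in
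Theorem \ref{T:main} needs Lemma \ref{L:order}, Lemma \ref{L:defect} and
Section \ref{S:main}.

\section{Definitions and main results}\label{S:results}
\subsection{Harnesses and quadratic harnesses}
Throughout, $(X_t)_{t>0}$ is a square-integrable process with
\begin{equation}\label{cov}
\E X_t=0,\qquad \E(X_sX_t)=\min\{s,t\}.
\end{equation}
For $0<s<u$ let $\F_{s,u}=\sigma\{X_t:t\notin(s,u)\}$, and put
\[
\Delta_{s,u}=\frac{X_u-X_s}{u-s},\qquad \tD_{s,u}=\frac{uX_s-sX_u}{u-s}.
\]
If $I=[s,u]$, we also write $\F_I,\Delta_I,\tD_I$; all intervals $I,J$ below are of this
form. The symbol $\E_s$ denotes conditional expectation given $\sigma\{X_t:t\le s\}$.

\begin{definition}[\cite{MY,BMW}]
The process $(X_t)$ is a \emph{harness} if
\begin{equation}\label{LH}
\E[X_t|\F_{s,u}]=t\Delta_{s,u}+\tD_{s,u},\qquad 0<s<t<u.
\end{equation}
It is a \emph{quadratic harness} if in addition
$\E[X_t^2|\F_{s,u}]=Q_{t,s,u}(X_s,X_u)$, where $Q_{t,s,u}$ is a non-random polynomial of
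degree at most two. The constant term of $Q_{t,s,u}$ is denoted by $F_{t,s,u}$.
\end{definition}

Formula \eqref{LH} holds trivially for $t=s$ and $t=u$. By linearity it gives
\begin{equation}\label{chord}
\E[\Delta_I|\F_J]=\Delta_J,\qquad \E[\tD_I|\F_J]=\tD_J\qquad\mbox{for } I\subset J.
\end{equation}
In particular $\E_s\Delta_{s,t}=\E_s\Delta_{s,u}$ for $s<t<u$. Since
$\E\Delta_{s,u}^2=1/(u-s)\to0$ as $u\to\infty$, a harness is a martingale.

\subsection{Five-parameter representation}
\begin{theorem}\label{T:five}
Let $(X_t)$ be a quadratic harness. Assume that for all $0<s<t<u$ we have
$F_{t,s,u}\ne0$ and the variables $1,X_s,X_u,X_s^2,X_sX_u,X_u^2$ are linearly independent.
Then there are constants $\eta,\theta\in\R$, $\sigma,\tau\ge0$ and
$q\le1+2\sqrt{\sigma\tau}$ such that, for all $0<s<t<u$,
\begin{multline}\label{qVar}
\Var[X_t|\F_{s,u}]=F_{t,s,u}\Big(1+\eta\tD_{s,u}+\theta\Delta_{s,u}\\
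+\sigma\tD_{s,u}^2+\tau\Delta_{s,u}^2-(1-q)\Delta_{s,u}\tD_{s,u}\Big)
\end{multline}
and
\begin{equation}\label{F}
F_{t,s,u}=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-qs}.
\end{equation}
\end{theorem}

Any harness that satisfies \eqref{qVar} and \eqref{F} will be called a quadratic harness
\emph{with parameters} $q,\eta,\theta,\sigma,\tau$. Linear independence is not part of
this definition.

\subsection{Orthogonal martingale polynomials}
For $n\ge0$ and $t>0$ let $p_n(x;t)$ be a polynomial of degree $n$ in $x$. It is a
\emph{martingale polynomial} if $\E_sp_n(X_t;t)=p_n(X_s;s)$ for all $0<s<t$. Define the
matrix $\mC_t=[C_{k,n}(t)]_{k,n\ge0}$ by
\begin{equation}\label{C}
xp_n(x;t)=\sum_{k=0}^{n+1}C_{k,n}(t)p_k(x;t),\qquad C_{k,n}(t)=0\mbox{ for }k>n+1.
\end{equation}
All matrices below have finitely many non-zero entries in each column, so their products
are well defined and associative.

\begin{theorem}\label{T:com}
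Let $(X_t)$ be a quadratic harness with parameters $q,\eta,\theta,\sigma,\tau$, such that
each $X_t$ has all moments and infinite support. If all $p_n$ are martingale polynomials,
then $\mC_t=t\x+\y$ for $t>0$, where the matrices $\x,\y$ satisfy \eqref{qcom}.
\end{theorem}

The main theorem goes in the opposite direction. Let $\x,\y$ be tri-diagonal matrices, and
denote the entries $(n+1,n)$, $(n,n)$ and $(n-1,n)$ of $t\x+\y$ by
\[
a_n(t)=\alpha_{n+1}t+\beta_{n+1},\qquad b_n(t)=\gamma_nt+\delta_n,\qquad
c_n(t)=\varepsilon_nt+\varphi_n .
\]
We require the initial values
\begin{equation}\label{ini}
a_0(t)=1,\qquad b_0(t)=0,\qquad c_1(t)=t.
\end{equation}

\begin{theorem}\label{T:main}
Let $(X_t)$ be a quadratic harness with parameters $q,\eta,\theta,\sigma,\tau$ and with
all moments finite, and let $(q,\sigma\tau)\ne(-1,1)$. Assume that tri-diagonal matrices
$\x,\y$ satisfy \eqref{qcom} and \eqref{ini}, and that $a_n(t)\ne0$ for all $n\ge0$,
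$t\ge0$. Define $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{three}
xp_n(x;t)=a_n(t)p_{n+1}(x;t)+b_n(t)p_n(x;t)+c_n(t)p_{n-1}(x;t),\qquad n\ge0.
\end{equation}
Then all $p_n$ are martingale polynomials, and $\E\big(p_m(X_t;t)p_n(X_t;t)\big)=0$ for
$m\ne n$ and $t>0$.
\end{theorem}

\begin{remark}
In \cite{BMW} our $\alpha_n$ is written as $\sigma\alpha_n$, and \eqref{qcom} is spelled
out as the scalar equations (2.22)--(2.26). These are its entries $(n+1,n-1)$, $(n+1,n)$,
$(n,n)$, $(n-1,n)$ and $(n-1,n+1)$. The entry $(0,0)$ holds by \eqref{ini}, and the entries
outside these five diagonals are trivial. The arXiv version lists the equations for
$n\ge1$, but the second one has to be read for $n=0$ as well, where it says
$\gamma_1=\eta+\sigma\delta_1$. This case is used in the proof given there, and it cannot
be omitted. Indeed, for the Wiener process the choice $a_n=1$, $b_n=t$, $c_n=nt$
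($n\ge1$) satisfies all the other equations, while $p_2=x^2-tx-t$ is not a martingale
polynomial.
\end{remark}

The last theorem concerns the existence of moments. Its assumptions are the one-sided
consequences of \eqref{LH} and \eqref{qVar}, obtained by sending one endpoint to $\infty$
or to $0$.

\begin{theorem}\label{T:int}
Let $\eta,\theta\in\R$ and $\sigma,\tau\ge0$. Assume that for all $0<s<t$
\begin{align}
\E[X_t|X_s]&=X_s,&
\Var[X_t|X_s]&\le\frac{t-s}{1+\sigma s}\big(1+\eta X_s+\sigma X_s^2\big),\label{fwd}\\
\E[X_s|X_t]&=\frac st X_t,&
\Var[X_s|X_t]&\le\frac{s(t-s)}{t+\tau}
\Big(1+\theta\frac{X_t}{t}+\tau\frac{X_t^2}{t^2}\Big).\label{bwd}
\end{align}
If $r>2$ and $20r\sqrt{\sigma\tau}\le1$, then $\E|X_t|^r<\infty$ for all $t>0$. In
particular, all moments are finite when $\sigma\tau=0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.5]{BMW} the conditioning is on the whole past or future, which implies
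\eqref{fwd} and \eqref{bwd}, and the requirement is $\sigma\tau\le2^{-4r-10}$. Since
$20r\,2^{-2r-5}<1$, that result is contained in Theorem \ref{T:int}. In
\cite[Theorem 1.1]{B} the constant is $240$ in place of $20$.
\end{remark}

\section{Proofs of the main results}\label{S:proofs}
The real polynomials of degree at most two in non-commuting variables $\x,\y$ form a space
of dimension seven. We write its general element as
\begin{equation}\label{K}
K(\x,\y)=\x(\kappa\y-\tau\x-\theta)-\y(q\x+\sigma\y+\eta)-\chi .
\end{equation}
Equation \eqref{qcom} is $K(\x,\y)=0$ with $\kappa=\chi=1$. For intervals $I,J$ write
$I\prec J$ if $\max I\le\min J$, and define the \emph{time-ordered value} of $K$ by
\[
K[I,J]=\Delta_I(\kappa\tD_J-\tau\Delta_J-\theta)-\tD_I(q\Delta_J+\sigma\tD_J+\eta)-\chi .
\]
This is an integrable random variable. When $I=[s,t]$ and $J=[t,u]$, we denote it by
$K_{s,t,u}$.

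\begin{lemma}\label{L:order}
Let $d_K(s,u)=\kappa u+\sigma su+\tau-qs$. For every harness and all $0<s<t<u$,
\begin{equation}\label{order}
\E[K_{s,t,u}|\F_{s,u}]=K(\Delta_{s,u},\tD_{s,u})
+\frac{d_K(s,u)}{(u-t)(t-s)}\Var[X_t|\F_{s,u}].
\end{equation}
In particular, if $(X_t)$ is a quadratic harness with parameters
$q,\eta,\theta,\sigma,\tau$, and $\kappa=\chi=1$, then
\begin{equation}\label{zero}
\E[K_{s,t,u}|\F_{s,u}]=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=X_t-t\Delta_{s,u}-\tD_{s,u}$. Then
\begin{align*}
\Delta_{s,t}&=\Delta_{s,u}+\frac{W}{t-s},&\tD_{s,t}&=\tD_{s,u}-\frac{sW}{t-s},\\
\Delta_{t,u}&=\Delta_{s,u}-\frac{W}{u-t},&\tD_{t,u}&=\tD_{s,u}+\frac{uW}{u-t}.
\end{align*}
So $K_{s,t,u}$ is a quadratic polynomial in $W$ with $\F_{s,u}$-measurable coefficients.
Its constant term is $K(\Delta_{s,u},\tD_{s,u})$, and the coefficient of $W^2$ is
$d_K(s,u)/((u-t)(t-s))$. By \eqref{LH}, $\E[W|\F_{s,u}]=0$ and
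$\E[W^2|\F_{s,u}]=\Var[X_t|\F_{s,u}]$, which gives \eqref{order}. For $\kappa=\chi=1$, the
bracket in \eqref{qVar} is $-K(\Delta_{s,u},\tD_{s,u})$ and the denominator in \eqref{F} is
$d_K(s,u)$. This gives \eqref{zero}.
\end{proof}

\subsection{Proof of Theorem \ref{T:five}}
\begin{lemma}\label{L:slide}
For a harness, $\E[K[I,J]|\F_{s,u}]$ is the same for all pairs $I\prec J$ of subintervals
of $[s,u]$.
\end{lemma}

\begin{proof}
Let $I\subset I'\subset[s,u]$ with $I'\prec J$. Then $\Delta_J$ and $\tD_J$ are
$\F_{I'}$-measurable, so \eqref{chord} gives $\E[K[I,J]|\F_{I'}]=K[I',J]$. As
$\F_{s,u}\subset\F_{I'}$, enlarging $I$ to $I'$ does not change $\E[K[I,J]|\F_{s,u}]$. The
same argument applies to $J$. Every pair can be enlarged to one of the form
$([s,t],[t,u])$, and two such pairs, with division points $t<t'$, are both enlargements of
$([s,t],[t',u])$.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T:five}]
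Let $\cN_{s,u}$ be the linear space of those $K$ for which the conditional expectation in
Lemma \ref{L:slide} vanishes. By the tower property, $\cN_{s,u}\subset\cN_{s',u'}$ whenever
$[s,u]\subset[s',u']$.

We claim that $\dim\cN_{s,u}=1$. The pair $(\Delta_{s,u},\tD_{s,u})$ is an invertible
linear image of $(X_s,X_u)$. Hence the six monomials of degree at most two in
$\Delta_{s,u},\tD_{s,u}$ are linearly independent, and $\Var[X_t|\F_{s,u}]$ is a
combination of them with constant term $F_{t,s,u}$. By \eqref{order}, $\cN_{s,u}$ is the
kernel of a linear map from dimension seven to dimension six, so it is not trivial.
Suppose that $K\in\cN_{s,u}$ and $d_K(s,u)=0$. Then $K(\Delta_{s,u},\tD_{s,u})=0$, so
$K=\kappa(\x\y-\y\x)$. For this $K$ we have $d_K(s,u)=\kappa(u-s)$, and therefore $K=0$.
Thus the linear functional $K\mapsto d_K(s,u)$ is injective on $\cN_{s,u}$, which proves
the claim.

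Any two intervals lie in a third, so all the lines $\cN_{s,u}$ coincide. Let $K$, written
as in \eqref{K}, span this common line. Then $d_K(s,u)\ne0$ for all $0<s<u$, and the
constant terms in \eqref{order} give
\begin{equation}\label{chi}
\chi=\frac{d_K(s,u)F_{t,s,u}}{(u-t)(t-s)}\ne0.
\end{equation}
By \eqref{cov}, $\Delta_{t,u}$ is uncorrelated with $X_s,X_t$, while $\tD_{s,t}$ is
uncorrelated with $X_t,X_u$, and $\E(\Delta_{s,t}\tD_{t,u})=1$. Hence
$0=\E K_{s,t,u}=\kappa-\chi$, and we can normalize $K$ so that $\kappa=\chi=1$. Now
\eqref{chi} is \eqref{F}, and the vanishing of \eqref{order} is \eqref{qVar}.

Finally, $d_K$ has no zeros on the connected set $\{0<s<u\}$, and $d_K(1/u,u)\to\infty$ as
$u\to\infty$. So $d_K>0$ on this set. Letting $u\downarrow s$ and dividing by $s$, we get
$q\le1+\sigma s+\tau/s$ for all $s>0$. This forces $\sigma,\tau\ge0$, and the infimum over
$s$ gives $q\le1+2\sqrt{\sigma\tau}$.
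\end{proof}

\subsection{Proof of Theorem \ref{T:com}}
In this subsection and the next, $(X_t)$ is a quadratic harness with parameters
$q,\eta,\theta,\sigma,\tau$ and all moments finite, and $K$ is \eqref{K} with
$\kappa=\chi=1$. Let $\e_0,\e_1,\dots$ be the unit column vectors, and let
\[
\mP_t=[p_0(X_t;t),p_1(X_t;t),\dots].
\]
Then \eqref{C} gives $X_t\mP_t=\mP_t\mC_t$. The next lemma ties the error in the martingale
property to the error in \eqref{qcom}.

\begin{lemma}\label{L:defect}
Suppose that $\mC_t=t\x+\y$ for $t>0$, and let $\alpha_k,\beta_k$ be the entries $(k,k-1)$
of $\x,\y$. Suppose that $n\ge1$ and that $p_0,\dots,p_n$ are martingale polynomials. For
$0<s<t$ put
\[
H_{s,t}=\frac{\alpha_{n+1}t+\beta_{n+1}}{t-s}
\big(\E_sp_{n+1}(X_t;t)-p_{n+1}(X_s;s)\big).
\]
Then
\begin{equation}\label{defect}
\mP_sK(\x,\y)\e_{n-1}
+\big(\beta_n-\tau\alpha_n+s(q\alpha_n+\sigma\beta_n)\big)H_{s,t}=0.
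\end{equation}
\end{lemma}

\begin{proof}
Let $\w=w_0\e_0+\dots+w_n\e_n$. Then $\mC_t\w$ is a combination of $\e_0,\dots,\e_{n+1}$,
with coefficient $(\alpha_{n+1}t+\beta_{n+1})w_n$ at $\e_{n+1}$. Since $p_0,\dots,p_n$ are
martingale polynomials,
\[
\E_s[X_s\mP_t\w]=\mP_s\mC_s\w,\qquad
\E_s[X_t\mP_t\w]=\mP_s\mC_t\w+(t-s)w_nH_{s,t}.
\]
Taking the slope and the intercept, we get
\begin{equation}\label{act}
\E_s[\Delta_{s,t}\mP_t\w]=\mP_s\x\w+w_nH_{s,t},\qquad
\E_s[\tD_{s,t}\mP_t\w]=\mP_s\y\w-sw_nH_{s,t}.
\end{equation}

Fix $u>t$. We use \eqref{act} first on the interval $[t,u]$ with $\w=\e_{n-1}$, for which
$w_n=0$. This gives
\begin{multline*}
\E_t[K_{s,t,u}\mP_u\e_{n-1}]=\Delta_{s,t}\mP_t(\y-\tau\x-\theta\Id)\e_{n-1}\\
-\tD_{s,t}\mP_t(q\x+\sigma\y+\eta\Id)\e_{n-1}-\mP_t\e_{n-1}.
\end{multline*}
Now apply $\E_s$. The left side becomes $0$ by \eqref{zero}, because $\mP_u\e_{n-1}$ is
$\F_{s,u}$-measurable. On the right side, the vectors $(\y-\tau\x-\theta\Id)\e_{n-1}$ and
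$(q\x+\sigma\y+\eta\Id)\e_{n-1}$ are combinations of $\e_0,\dots,\e_n$, with coefficients
$\beta_n-\tau\alpha_n$ and $q\alpha_n+\sigma\beta_n$ at $\e_n$. So \eqref{act} on $[s,t]$,
together with \eqref{K}, gives \eqref{defect}.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T:com}]
Since $X_s$ has infinite support, the entries of $\mP_s$ are linearly independent. The
linearity of $\mC_t$ is obtained as in \cite{BMW,BW15,S}. For $s<t<u$, the martingale
property and \eqref{chord} give
\[
\mP_s\frac{\mC_t-\mC_s}{t-s}=\E_s[\Delta_{s,t}\mP_t]=\E_s[\Delta_{s,t}\mP_u]
=\E_s[\Delta_{s,u}\mP_u]=\mP_s\frac{\mC_u-\mC_s}{u-s}.
\]
Thus $t\mapsto\mC_t$ is affine on every $[s,\infty)$, and so $\mC_t=t\x+\y$ for $t>0$.
Lemma \ref{L:defect} now applies for every $n\ge1$ with $H_{s,t}=0$. It shows that every
column of $K(\x,\y)$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:main}
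By \eqref{three}, $p_n$ has degree $n$ and $\mC_t=t\x+\y$. The polynomials $p_0=1$ and
$p_1=x$ are martingale polynomials. Suppose that $p_0,\dots,p_n$ are, for some $n\ge1$.
Since $K(\x,\y)=0$, Lemma \ref{L:defect} gives
\begin{equation}\label{one}
\big(\beta_n-\tau\alpha_n+s(q\alpha_n+\sigma\beta_n)\big)H_{s,t}=0,\qquad 0<s<t.
\end{equation}
As $a_n(t)\ne0$, the polynomial $p_{n+1}$ is a martingale polynomial provided that the
numerical factor in \eqref{one} is not zero.

To check this, note that $\beta_k=a_{k-1}(0)\ne0$, and pass to the ratios
$\lambda_k=\alpha_k/\beta_k$, as in \cite{S}. We have $\lambda_1=0$. The entry $(k+1,k-1)$
of \eqref{qcom} is
$\alpha_{k+1}(\beta_k-\tau\alpha_k)=\beta_{k+1}(q\alpha_k+\sigma\beta_k)$, that is,
\begin{equation}\label{ratio}
\lambda_{k+1}(1-\tau\lambda_k)=q\lambda_k+\sigma,\qquad k\ge1.
\end{equation}
Hence the factor in \eqref{one} equals $\beta_n(1-\tau\lambda_n)(1+s\lambda_{n+1})$, where
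$1+s\lambda_{n+1}=a_n(s)/\beta_{n+1}\ne0$. Suppose that $\tau\lambda_k=1$ for some $k$, and
take the least such $k$; then $k\ge2$. Multiplying \eqref{ratio} by $\tau$, we get
$q=-\sigma\tau$. So \eqref{ratio} for $k-1$ reads
$(\lambda_k-\sigma)(1-\tau\lambda_{k-1})=0$, and $\lambda_k=\sigma$. But then
$(q,\sigma\tau)=(-1,1)$, which was excluded. This completes the induction.

Orthogonality follows by letting $s\to0$. Recurrence \eqref{three} defines $p_n(x;s)$ as a
continuous function on $\R\times[0,\infty)$. Since $p_1(0;0)=0$ and $c_1(0)=0$, it gives
$p_n(0;0)=0$ for all $n\ge1$. Fix $n\ge1$ and $t>0$. The variables
$p_n(X_s;s)=\E_sp_n(X_t;t)$, $s<t$, are uniformly integrable. They tend to $p_n(0;0)=0$ in
probability as $s\to0$, because $\E X_s^2=s$. Therefore $\E p_n(X_t;t)=0$ for all $n\ge1$.
For $0\le m<n$, recurrence \eqref{three} expresses $x^mp_n$ through
$p_{n-m},\dots,p_{n+m}$. Hence $\E\big(X_t^mp_n(X_t;t)\big)=0$. \qed

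\begin{remark}
As $\E\mP_t=[1,0,0,\dots]$, successive conditioning shows that for
$0<t_1\le\dots\le t_k$ the moment $\E(X_{t_1}\cdots X_{t_k})$ is the entry $(0,0)$ of
$\mC_{t_1}\cdots\mC_{t_k}$. This recovers the conclusion of \cite{BMW} that, under the
assumptions of Theorem \ref{T:main}, the five parameters determine all joint moments.
\end{remark}

\subsection{Proof of Theorem \ref{T:int}}
As in \cite{BMW,B}, we compare tails by the conditional Chebyshev inequality. The choice of
a correlation close to $1$ is taken from \cite{B}, where it is attributed to
Szab{\l}owski. Two disjoint events replace the three separate tail estimates of those
papers, and no induction on the order of the moment is needed.

Let $h=1/(20r)$ and $\rho=1-1/(2r)$. Since $\sigma\tau\le h^2$, there is $t>0$ with
$\sigma t\le h$ and $\tau/t\le h$. Put $s=\rho^2t$, $X=X_s/\sqrt s$ and $Y=X_t/\sqrt t$. By
\eqref{fwd} and \eqref{bwd}, there is a constant $B\ge0$ such that
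\[
\E[(Y-\rho X)^2|X]\le(1-\rho^2)(1+B|X|+hX^2),
\]
and the same holds with $X$ and $Y$ interchanged. Consider the events
\[
G_X=\{|Y-\rho X|<(1-\rho)|X|\},\qquad G_Y=\{|X-\rho Y|<(1-\rho)|Y|\}.
\]
Let $\mu=2\rho-1=1-1/r$. On $G_X$ we have $\mu|X|<|Y|<|X|$, and on $G_Y$ we have
$\mu|Y|<|X|<|Y|$. In particular, the two events are disjoint.

Since $(1+\rho)/(1-\rho)=4r-1$, Chebyshev's inequality gives
\[
\Pr(G_X^c|X)\le(4r-1)\big(h+B/|X|+1/X^2\big)\qquad\mbox{on }\{X\ne0\},
\]
and similarly for $Y$. As $(4r-1)h<1/5$, there is $x_0>0$ such that $\Pr(G_X^c|X)\le1/5$ on
$\{|X|>x_0\}$ and $\Pr(G_Y^c|Y)\le1/5$ on $\{|Y|>x_0\}$. For $x\ge x_0$ we obtain
\[
\tfrac45\Pr(|X|>x/\mu)\le\Pr(|X|>x/\mu,\,G_X)\le\Pr(|Y|>x,\,G_Y^c)\le\tfrac15\Pr(|Y|>x).
\]
Adding the symmetric inequality, we see that $N(x)=\Pr(|X|>x)+\Pr(|Y|>x)$ satisfies
$N(x/\mu)\le N(x)/4$. Thus $N(x_0\mu^{-k})\le2\cdot4^{-k}$ for $k\ge0$. For $r>2$ we have
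$\mu^r=(1-1/r)^r>1/4$, so
\[
\E|Y|^r\le x_0^r+\sum_{k\ge0}(x_0\mu^{-k-1})^r\,2\cdot4^{-k}<\infty .
\]
By the first identities in \eqref{fwd} and \eqref{bwd}, every $X_v$ with $v>0$ is a
constant multiple of $\E[Y|X_v]$. Jensen's inequality gives $\E|X_v|^r<\infty$. \qed

\end{document}
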